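# Cup product decompositions of the basic gerbe along the Weyl map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Murray and Stevenson showed that the pullback of the basic gerbe on $SU(n)$ by the Weyl map is stably isomorphic to a product of cup product gerbes. They also showed that their decomposition fails once connections are included. We prove that, for every compact connected Lie group $G$, a connection-preserving decomposition does exist. Locally, the least number of factors is exactly the number of positive roots. Globally, $\dim G$ factors suffice. For simple, simply connected $G$ we determine all closed subgroups under which such a decomposition can be equivariant.

## 1. Introduction

A *gerbe* will mean a bundle gerbe with connection and curving. Equality of gerbes means $D$-stable isomorphism, that is, stable isomorphism preserving these data. We write the product of gerbes additively, and normalise curvatures to be real with integral periods.

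Let $\iota(\gamma)$ denote the trivial gerbe with curving $\gamma$. A smooth map $q$ to $\mathbb T=\mathbb R/\mathbb Z$ and a Hermitian line bundle $L$ with connection define a *cup product gerbe* $q\cup L$ [J]. The general cup product bundle gerbes of [BMS], with their connective data, represent exactly the finite sums of these. The *length* $\ell(\mathcal H)$ of a gerbe $\mathcal H$ is the least number of terms in an expression $\mathcal H=\sum q_j\cup L_j$, or $\infty$ if there is none.

Let $G$ be a compact connected Lie group with maximal torus $T$, simple coroots $\alpha_1^\vee,\dots,\alpha_r^\vee\in\Lambda=\ker(\exp|_{\mathfrak t})$, and $N$ positive roots. The Weyl map is
$$p:M=T\times G/T\to G,\qquad p(t,gT)=gtg^{-1}.$$
Let $b$ be an invariant symmetric bilinear form on $\mathfrak g$, and put $\theta=g^{-1}dg$. Let $\mathcal G$ be any gerbe on $G$ with curvature
$$\eta=\tfrac1{12}\,b(\theta,[\theta,\theta]).$$
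The basic gerbe on $SU(n)$ is the case $b(X,Y)=-\operatorname{tr}(XY)/4\pi^2$.

### Previous results

For the basic gerbe on $SU(n)$, the main theorem of Becker, Murray and Stevenson [BMS, Theorem 6.8] says the following.

- Without connections, $p^*\mathcal G$ is equivariantly stably isomorphic to the *Weyl gerbe*, a sum of $n$ cup products with the tautological line bundles. The curvings are related by an explicit 2-form $\beta$.
- The two gerbes are not $D$-stably isomorphic.
- For $n>2$, this cannot be repaired by changing the functions while keeping those line bundles and their standard connections.

The extension to other groups is proposed in [Be]. Several ingredients for it are known. For simple, simply connected $G$, Meinrenken constructed the equivariant basic gerbe [M1]. He also computed the restriction of its class to $H^3_T(T)=H^3_G(M)$ [M2, §3.1], which settles the question without connections. Formula (3.1) below is standard (compare [GR, M1]), as is the sign in the holonomy along $T$ (see [L] for a recent account).

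I know of no earlier result on the existence, length or symmetry of connection-preserving decompositions with arbitrary line bundles and connections.

### Results

Write $\mathfrak g=\mathfrak t\oplus\mathfrak m$ with $\mathfrak m=[\mathfrak t,\mathfrak g]$, and define
$$\Omega=\tfrac12[\theta,\theta]_{\mathfrak t}=\sum_{j=1}^r\Omega_j\,\alpha_j^\vee,\qquad \beta=\tfrac12\, b(\theta,\operatorname{Ad}_t\theta).$$
These forms descend from $T\times G$ to $G$-invariant forms on $M$. Let $\tilde G$ be the simply connected cover of $[G,G]$. Since $\Omega=-d\theta_{\mathfrak t}$, each $\Omega_j$ is the curvature of a $\tilde G$-homogeneous line bundle $L_j\to G/T$. The classes $[\Omega_j]$ form a basis of $H^2(G/T,\mathbb Z)$.

**Theorem A (exact formula).** *The maps $q_j(\exp x)=b(x,\alpha_j^\vee)\bmod\mathbb Z$ are well defined on $T$, and*
$$p^*\mathcal G=\sum_{j=1}^r q_j\cup L_j+\iota(\beta+\varepsilon),$$
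*where $\varepsilon$ is any translation-invariant 2-form on $T$ with $\mathcal G|_T=\iota(\varepsilon)$. If $G$ is simply connected and $x=\sum x_j\alpha_j^\vee$, one may take*
$$\varepsilon=\tfrac12\sum_{i<j}b(\alpha_i^\vee,\alpha_j^\vee)\,dx_i\wedge dx_j .$$
*If $\mathcal G$ is a $\tilde G$-equivariant bundle gerbe with invariant connection and curving, the isomorphism is $\tilde G$-equivariant.*

Theorem A combines the known ingredients into an identity for all groups and levels. The next two theorems are the main new results.

**Theorem B (existence and length).** *Suppose that $G$ is nonabelian and that $b$ is nondegenerate on $[\mathfrak g,\mathfrak g]$.*

1. *The gerbe $p^*\mathcal G$ is $D$-stably isomorphic to a general cup product gerbe, and*
$$N\le \ell(p^*\mathcal G)\le\dim G .$$
2. *The restriction of $p^*\mathcal G$ to any nonempty open set has length at least $N$. Every point has a neighbourhood on which the length is exactly $N$.*
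3. *Fix a metric on $M$. For every $\delta>0$, there is a sum of $r$ cup products that differs from $p^*\mathcal G$ by $\iota(\rho)$ with $\|\rho\|_{C^0}<\delta$. Fewer than $r$ cup products cannot give even the Dixmier–Douady class.*
4. *For $SU(2)$ the length is $1$. For $SU(n)$ with $n\ge3$,*
$$\binom n2<\ell(p^*\mathcal G)\le n^2-1 .$$

So for $SU(n)$, where [BMS] excludes $n$ particular line bundles with particular connections, we exclude any $\binom n2$ line bundles with any connections. This is optimal up to a factor tending to $2$. I do not determine the exact global length when $r\geq2$.

Call a subalgebra of $\mathfrak g$ *symmetric* if it is the fixed algebra of an automorphism $\sigma$ with $\sigma^2=1$; this includes $\mathfrak g$ itself. For $H\subset G$, call $q\cup L$ *$H$-equivariant* if $q$ is $H$-invariant and $L$ is $H$-equivariant with invariant connection.

**Theorem C (symmetry).** *Let $G$ be simple and simply connected, let $b\neq0$, and take for $\mathcal G$ an equivariant model with invariant connection and curving, as in [M1]. For a closed subgroup $H\subset G$, the following are equivalent.*

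- (a) *$p^*\mathcal G$ is $H$-equivariantly $D$-stably isomorphic to a sum of $H$-equivariant cup products.*
- (b) *$p^*\eta=\sum dq'_j\wedge F_j$ for some $H$-invariant maps $q'_j:M\to\mathbb T$ and some 2-forms $F_j$.*
- (c) *For every maximal torus $T'\subset G$, the fixed algebra $\mathfrak g^{H\cap T'}$ is symmetric.*

**Corollary D.** *A nontrivial connected $H$ satisfies these conditions if and only if it has rank one and $\mathfrak h$ contains an element $X$ for which $\operatorname{ad}X$ has eigenvalues $0,\pm i$ on $\mathfrak g_{\mathbb C}$. In particular, $H=G$ or $H=T$ is possible only for $SU(2)$. For $G_2$, $F_4$ and $E_8$, a closed subgroup satisfies the conditions if and only if it has order at most $2$.*

For example, $SU(2)\otimes I_k\subset SU(2k)$ is allowed.

**Remark.** For $SU(n)$, the first term in Theorem A is the Weyl gerbe and $2\pi i\beta$ is the 2-form of [BMS]. The term $\varepsilon$ is missing from the holonomy formula of [BMS, §6.3]. For $n\geq3$, the basic gerbe has holonomy $-1$ on the torus spanned by $\alpha_1^\vee$ and $\alpha_2^\vee$, while the Weyl gerbe and $\beta$ are trivial there. This does not affect the existence of their stable isomorphism or the non-existence of a $D$-stable one.

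## 2. Conventions

We use the following standard facts [CS, MS].

- A gerbe on $X$ is determined by its holonomy, which we regard as $\mathbb T$-valued.
- Flat gerbes form the group $\operatorname{Hom}(H_2(X),\mathbb T)$.
- A gerbe has zero Dixmier–Douady class exactly when it has the form $\iota(\gamma)$. Moreover $\iota(dC)=0$ for every 1-form $C$.

The gerbe $q\cup L$ has surjective submersion $\{(x,s)\in X\times\mathbb R: q(x)=s\bmod \mathbb Z\}\to X$, line bundle $L^{s_2-s_1}$, and curving $sF_L$. It is additive in $q$ and in $L$. Its curvature is $dq\wedge F_L$, and its class is $[q]\cup c_1(L)$.

Let $f$ be a real function, and let $L_A$ be the trivial line bundle with connection form $A$. Then
$$f\cup L=\iota(fF_L),\qquad q\cup L_A=\iota(-dq\wedge A). \tag{2.1}$$
The trivialising line bundles are $L^{s-f}$ and $L_{sA}$ respectively.

On $G\times G$, with multiplication $\mu$ and $\bar\theta=dg\,g^{-1}$, we have the Polyakov–Wiegmann identity
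$$\mu^*\eta=\eta_1+\eta_2-\tfrac12\,d\,b(\theta_1,\bar\theta_2). \tag{2.2}$$
Subscripts denote pullback from the two factors.

## 3. Proof of Theorem A

**Curvature.** For $\mathfrak g$-valued 1-forms, the expression $\{X,Y,Z\}=b(X,[Y,Z])$ is totally symmetric. On $T\times G$ put $\tau=t^{-1}dt$ and $\theta'=\operatorname{Ad}_t^{-1}\theta$. The Maurer–Cartan form pulls back under $p$ to $\operatorname{Ad}_g(\tau+\theta'-\theta)$. Using $[\tau,\tau]=0$ and the invariance of $b$, we get
$$12\,p^*\eta=6\{\tau,\theta,\theta\}-6\{\tau,\theta,\theta'\}+3\{\theta,\theta,\theta'\}-3\{\theta,\theta',\theta'\}.$$
Since $d\theta=-\frac12[\theta,\theta]$ and $d\theta'=-[\tau,\theta']-\frac12[\theta',\theta']$, the last three terms sum to $-6\,d\,b(\theta,\theta')=12\,d\beta$. Hence
$$p^*\eta=\sum_j b(\tau,\alpha_j^\vee)\wedge\Omega_j+d\beta. \tag{3.1}$$
The form $p^*\eta$ has integral periods, so $b(\Lambda,\alpha_j^\vee)\subset\mathbb Z$. Thus the $q_j$ are well defined.

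**Holonomy.** By (3.1), the gerbe
$$\mathcal F=p^*\mathcal G-\sum q_j\cup L_j-\iota(\beta)$$
is flat. As $G/T$ is simply connected, $H_2(M)=H_2(T)\oplus H_2(G/T)$.

On $\{e\}\times G/T$, the map $p$ is constant, $q_j=0$ and $\beta=0$. So $\mathcal F$ vanishes there. On $T\times\{eT\}$, the $L_j$ are trivial with trivial connection and $\beta=0$. So $\mathcal F$ restricts to $\mathcal G|_T$.

Therefore $\mathcal F$ is the pullback of the flat gerbe $\mathcal G|_T$. Since $H_2(T)$ is free, this gerbe equals $\iota(\varepsilon)$ for a translation-invariant form $\varepsilon$.

If $G$ is simply connected, then $H_2(G\times G)=0$, so gerbes on $G\times G$ are determined by their curvature. Hence (2.2) gives
$$\mu^*\mathcal G=\mathcal G_1+\mathcal G_2-\iota\big(\tfrac12b(\theta_1,\bar\theta_2)\big).$$
Pull this back to $\mathbb T^2$ by $(s,s')\mapsto(\exp s\lambda,\exp s'\lambda')$, where $\lambda,\lambda'\in\Lambda$. The first two terms vanish, because gerbes on a circle are trivial. So $\mathcal G$ has holonomy $-\frac12b(\lambda,\lambda')\equiv\frac12b(\lambda,\lambda')$ on the torus spanned by $\lambda$ and $\lambda'$. Taking pairs of simple coroots gives the stated $\varepsilon$.

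**Equivariance.** We use Kostant's lifting construction [K]. Suppose that $\tilde G$ acts on a manifold $Y$, and that $R\to Y$ is a Hermitian line bundle with connection whose curvature $F$ is invariant. Then the action lifts uniquely to a connection-preserving action on $R$.

For existence, note that the contraction of $F$ with $[X,X']$ is $\pm d(F(X,X'))$. As $\tilde{\mathfrak g}$ is perfect, a moment map exists, and averaging makes it equivariant. Kostant's formula then lifts the Lie algebra action, and the lift integrates because $\tilde G$ is simply connected. For uniqueness, two lifts differ on each component of $Y$ by a character of $\tilde G$, which must be trivial.

Now let $(P_1,Y_1)$ and $(P_2,Y_2)$ be equivariant gerbes with invariant connective data. A $D$-stable isomorphism between them consists of a line bundle $R\to Y_1\times_MY_2$, whose curvature is the difference of the curvings, and a connection-preserving isomorphism $\delta R\cong P_1^*\otimes P_2$. The action lifts to $R$. By uniqueness of lifts, the isomorphism is equivariant. ∎

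## 4. Proof of Theorem B, parts 1–3

Call a subspace $V\subset\mathfrak g$ *null* if $b(V,[V,V])=0$. The following bound is due to Hivert [Hv, §2]. We include a short proof.

**Lemma 1.** *Every null subspace has codimension at least $N$.*

*Proof.* The null subspaces of $\mathfrak g_{\mathbb C}$ of a given dimension form a projective variety, on which a Borel subgroup acts. If this variety is nonempty, Borel's fixed point theorem gives a stable member $V$. It is a sum of root spaces and a subspace of $\mathfrak t_{\mathbb C}$.

If $V$ contained a negative root vector $e_{-\alpha}$, it would also contain $h=[e_\alpha,e_{-\alpha}]$ and $e_\alpha$. But $b(h,[e_\alpha,e_{-\alpha}])=b(h,h)\ne0$. So $V$ lies in the Borel subalgebra, which has codimension $N$. ∎

**Lemma 2.** *Let $\sigma$ be an automorphism of $\mathfrak g$ that preserves $b$ and satisfies $\sigma^2=1$. Let $\mathfrak k$ and $\mathfrak p$ be its $+1$ and $-1$ eigenspaces. For $g_0\in G$, define $\Phi:\mathfrak k\times\mathfrak p\to G$ by $\Phi(u,y)=g_0e^ue^y$. Then there are 1-forms $A_j$ with*
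$$\Phi^*\eta=\sum_{j=1}^{\dim\mathfrak k}du_j\wedge dA_j,$$
*where the $u_j$ are linear coordinates on $\mathfrak k$.*

*Proof.* The form $\exp^*\eta$ on $\mathfrak g$ is preserved by $\sigma$. It is negated by $-1$, because inversion negates $\eta$. Since $-\sigma$ fixes $\mathfrak p$ pointwise, $\exp^*\eta$ restricts to zero on $\mathfrak p$. On $\mathfrak k$ it equals $d\gamma_0$ for some $\gamma_0\in\Omega^2(\mathfrak k)$.

By left invariance and (2.2),
$$\Phi^*\eta=d\Big(\gamma_0-\tfrac12\, b\big(e^{-u}d(e^u),\,d(e^y)e^{-y}\big)\Big).$$
The 2-form in brackets lies in the ideal generated by the $du_j$. Write it as $-\sum du_j\wedge A_j$. ∎

**Lower bounds.** Suppose that $p^*\mathcal G=\sum_{j=1}^k q_j'\cup L'_j$ on a nonempty open set. This set contains a point at which $dp$ is invertible. At that point, $p^*\eta=\sum dq_j'\wedge F_{L_j'}$ vanishes on $\bigcap\ker dq'_j$. Lemma 1 gives $k\ge N$.

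**Local upper bound.** Take for $\sigma$ the Chevalley involution, which is $-1$ on $\mathfrak t$. It preserves $b$, since $b$ is determined by its restriction to $\mathfrak t$. It exchanges opposite root spaces, so $\dim\mathfrak k=N$.

Gerbes on $\mathfrak k\times\mathfrak p$ are determined by their curvature, so Lemma 2 gives
$$\Phi^*\mathcal G=\sum_{j=1}^Nu_j\cup L_{A_j}.$$
The map $\Phi$ is a local diffeomorphism at $0$. Hence $\mathcal G$ has length at most $N$ near each $g_0$. Pulling back by $p$ completes part 2.

**Global upper bound.** Put $m=\dim G=\dim M$. The tangent bundle of $M$ is the pullback of
$$G\times_T(\mathfrak t\oplus\mathfrak m)\cong G/T\times\mathfrak g,$$
so it is trivial.

Hirsch's theorem [Hi] says that a map to a manifold of strictly larger dimension is homotopic to an immersion if it is covered by a monomorphism of tangent bundles. It therefore applies to
$$(q_1,\dots,q_r,0,\dots,0):M\to\mathbb T^m\times\mathbb R .$$
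Let $q'_1,\dots,q'_m$ be the first $m$ components of the resulting immersion. At every point their differentials span a subspace of $T^*M$ of codimension at most one. Consequently the bundle map
$$(T^*M)^{\oplus m}\to\textstyle\bigwedge^2T^*M,\qquad (A_j)\mapsto-\sum dq_j'\wedge A_j$$
is surjective, and so has a smooth right inverse.

Take $L_j$ trivial for $j>r$. By Theorem A, $\sum q_j'\cup L_j$ has the same Dixmier–Douady class as $p^*\mathcal G$. Thus $p^*\mathcal G=\sum q'_j\cup L_j+\iota(\gamma)$ for some $\gamma$. Write $\gamma=-\sum dq_j'\wedge A_j$. By (2.1),
$$p^*\mathcal G=\sum_{j=1}^mq_j'\cup(L_j\otimes L_{A_j}).$$
This proves part 1.

**Approximation.** We use a corrugation in the style of Nash [N]. Given a cup product $q\cup L$, a function $u$ and a 1-form $B$ on $M$, put
$$f=\lambda^{-1/2}\cos\lambda u,\qquad A=2\lambda^{-1/2}\sin(\lambda u)\,B .$$
By (2.1),
$$(q+f)\cup(L\otimes L_A)-q\cup L=\iota(fF_L-dq\wedge A+f\,dA).$$
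As $\lambda\to\infty$, the first two terms are $O(\lambda^{-1/2})$ in $C^0$. The third is
$$f\,dA=du\wedge B+d\Big(\frac{\sin2\lambda u}{2\lambda}B\Big)+\frac{\sin 2\lambda u}{2\lambda}\,dB .$$
So a single cup product can absorb $\iota(du\wedge B)$ with arbitrarily small error. The form $\beta+\varepsilon$ is a finite sum of terms $du\wedge B$. Absorb them one at a time into $q_1\cup L_1$.

Finally, $[p^*\eta]=\sum[dq_j]\otimes[\Omega_j]$ is a tensor of rank $r$ in $H^1(T,\mathbb R)\otimes H^2(G/T,\mathbb R)$. Since $H^1(M)=H^1(T)$, each cup product contributes a tensor of rank at most one to this Künneth component. This proves part 3. ∎

## 5. Proof of Theorem B, part 4

For $SU(2)$ we have $\varepsilon=0$. Invariant 2-forms on $G/T=S^2$ are multiples of $\Omega_1$, so $\beta=f\Omega_1$ for a function $f$ on $T$. Hence $p^*\mathcal G=(q_1+f)\cup L_1$.

Now let $G=SU(n)$ with $n\ge3$, and suppose that the length is $N=\binom n2$. The Weyl map identifies the product of an open alcove and $G/T$ with the set $U$ of matrices with distinct eigenvalues. By Lemma 1, the $N$ functions in the decomposition define a submersion $Q:U\to\mathbb T^N$ whose fibres have null tangent spaces. We show that $Q$ is constant, which is a contradiction.

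Let $\mathfrak k=\mathfrak{so}(n)$, let $\mathfrak p$ be the space of symmetric matrices in $\mathfrak{su}(n)$, and let
$$P=\{uu^\top:u\in SU(n)\}.$$
This is a closed connected real analytic submanifold of codimension $N$. Its left-translated tangent spaces are conjugate to $\mathfrak p$.

**Step 1: every null subspace $V$ of codimension $N$ is conjugate to $\mathfrak p$.** This is a real version of Hivert's classification. By [Hv, Proposition 2], a complex null subspace of maximal dimension contains a regular semisimple element. Since $V$ is Zariski dense in $V_{\mathbb C}$, it contains a regular element $x$. After conjugation, $x\in\mathfrak t$.

The form $b(x,[\cdot,\cdot])$ has radical $\mathfrak t$ and rank $2N$, and $V$ is isotropic for it. So $V=\mathfrak t\oplus V'$ with $V'\subset\mathfrak m$ Lagrangian.

For $y\in\mathfrak t$ we have $[y,V']\subset V^\perp=[x,V']$. Thus $V'$ is stable under all the operators $\operatorname{ad}_x^{-1}\operatorname{ad}_y$ on $\mathfrak m$, whose joint eigenspaces are the real root planes. Hence $V'$ has a basis
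$$i(z_{jk}E_{jk}+\bar z_{jk}E_{kj}),\qquad j<k,\quad |z_{jk}|=1.$$
Conjugating by $T$, we may assume that all $z_{1k}=1$. Nullity on the basis vectors indexed by $1j$, $1k$, $jk$ then forces $z_{jk}$ to be real.

**Step 2: a linear map $A:\mathfrak p\to\mathfrak p$ with $[Ax,y]=[Ay,x]$ for all $x,y$ is zero.** Identify $\mathfrak p$ with the real symmetric matrices modulo scalars. For a unit vector $v$, let $A_v$ represent $A(vv^\top)$. Then
$$[A_v,v'v'^\top]=[A_{v'},vv^\top].$$
For orthonormal $v,v',v''$, the $(v'',v')$ entry of this equation gives $v''^\top A_vv'=0$. So the quadratic form $A_v$ is scalar on $v^\perp$, and we may take $A_v=vw^\top+wv^\top$ for some $w=w(v)$.

For arbitrary unit vectors $v,v'$, with $w'=w(v')$, the equation becomes
$$(w\cdot v'+w'\cdot v)\,v\wedge v'+(v\cdot v')(w\wedge v'+v\wedge w')=0 .$$
Wedging with $v$ gives $v\wedge w\wedge v'=0$ for generic $v'$. As $n\ge3$, this forces $w=c(v)v$ for a scalar $c(v)$. The equation now says that $c(v)+c(v')=0$ whenever $v,v'$ are neither parallel nor orthogonal. Applying this to three vectors in general position gives $c=0$.

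**Step 3: each component of a fibre of $Q$ is open in a translate $aP$.** By Step 1, locally on the fibre we can write $\theta=u\phi u^{-1}$, where $u$ is a smooth $SU(n)$-valued map and $\phi$ is a $\mathfrak p$-valued coframe. Put $\psi=u^{-1}du$. The Maurer–Cartan equation reads
$$d\phi+[\psi,\phi]+\tfrac12[\phi,\phi]=0.$$
Its $\mathfrak k$-component is $[\psi_{\mathfrak p}+\frac12\phi,\phi]=0$. Write $\psi_{\mathfrak p}+\frac12\phi=A\phi$ at each point. Then $A=0$ by Step 2, and therefore
$$d(guu^\top)=gu(\phi+2\psi_{\mathfrak p})u^\top=0.$$
So locally the fibre is an open subset of some $aP^{-1}=aP$. By analyticity, two translates that share an open subset coincide. Hence one translate contains the whole component.

**Step 4: $aP\cap U$ is connected.** Stratify $G\setminus U$ by eigenvalue multiplicities. Let $g\in aP$ lie in a stratum $Z$, and choose a complex plane $E$ inside an eigenspace of $g$. Then $g^{-1}T_gZ$ is orthogonal to $\mathfrak{su}(E)$.

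The orthogonal complement of $V=g^{-1}T_g(aP)$ is conjugate to $\mathfrak{so}(n)$. It meets $\mathfrak{su}(E)$ in dimension at most one, because the real skew matrices with image in a given complex plane span at most a line. So the orthogonal projection $V\to\mathfrak{su}(E)$ has rank at least two.

It follows that, near $g$, the set $Z\cap aP$ lies in a submanifold of $aP$ of codimension two. Thus the closed set $aP\setminus U$ is covered by countably many such submanifolds, and does not disconnect $aP$.

**Step 5: any two translates $aP$ and $a'P$ meet in $U$.** Write $a'^{-1}a=ut_0u^{-1}$ with $t_0\in T$. For every $t\in T$, the matrix
$$autu^\top=a'ut_0tu^\top$$
lies in both translates, and it is conjugate to $(u^\top au)t$.

By [CHLS], every invertible complex matrix has distinct eigenvalues after multiplication by a suitable invertible diagonal matrix. Rescale that diagonal matrix to have determinant one. Since $T$ is Zariski dense in its complexification, some $t\in T$ has the same property.

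A component of a fibre of $Q$ is closed in $U$. By Steps 3 and 4, it is therefore a whole set $aP\cap U$. By Step 5 any two such components meet, so $Q$ is constant. ∎

## 6. Proof of Theorem C

The implication (a)⇒(b) follows by taking curvatures.

**(b)⇒(c).** Write $T'=gTg^{-1}$, and take $x=(t,gT)$ with $t$ regular. The group $H\cap T'$ fixes $x$. The map $dp_x$, followed by left translation, identifies $T_xM$ equivariantly with $\mathfrak g$.

Put $\mathfrak k=\mathfrak g^{H\cap T'}$ and $\mathfrak p=\mathfrak k^\perp$. The invariant covectors $dq_j'$ vanish on $\mathfrak p$. So $\mathfrak p$ is null, which means $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. Since also $[\mathfrak k,\mathfrak p]\subset\mathfrak p$, the subalgebra $\mathfrak k$ is symmetric.

We now assume (c) and prove (a).

### Stabilisers

Let $\bar H$ be the image of $H$ in the adjoint group $\bar G$. The stabiliser in $\bar H$ of a point $x=(t,gT)$ is $S=\bar H\cap \bar T'$, where $T'=gTg^{-1}$. As an $S$-module, $T_xM\cong\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak k=\mathfrak g^S$.

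**Lemma 3.**

1. *If $S\ne1$, then $S$ acts faithfully on $\mathfrak p$, either as $\{\pm1\}$ or by unit complex scalars for a $\mathfrak k$-invariant complex structure. In particular $\mathfrak g^s=\mathfrak k$ for every $s\in S\setminus\{1\}$.*
2. *The Lie algebra $\mathfrak h$ is $0$, $\mathbb R$ or $\mathfrak{su}(2)$.*
3. *If $s\in S\setminus\{1\}$ fixes $X\in\mathfrak h$, then $X\in\mathfrak s$.*

*Proof.* (1) Since $\mathfrak g$ is simple, the symmetric subalgebra $\mathfrak k$ acts irreducibly on $\mathfrak p$ [He, Chapter VIII]. Its commutant is therefore a real division algebra. The commutant is commutative, because $\mathfrak t'\subset\mathfrak k$ has one-dimensional weight spaces in $\mathfrak p_{\mathbb C}$. So it is $\mathbb R$ or $\mathbb C$, and $S$ embeds in it.

(2) A maximal torus of $\bar H$ lies in some stabiliser. By (1), it has dimension at most one.

(3) Let $K$ be the identity component of the centraliser of $s$ in $\bar G$. It contains $\bar T'$, and $s$ is central in it. Choose a maximal torus $T''$ of $K$ containing $\exp\mathbb RX$. It contains $s$ and is maximal in $\bar G$. Part (1), applied to $\bar H\cap T''$, shows that $X$ centralises $\mathfrak g^s\supset\mathfrak t'$. Hence $X\in\mathfrak t'\cap\mathfrak h=\mathfrak s$. ∎

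### Reduction to a local statement

For an $H$-invariant open set $U\subset M$, let $\mathcal D(U)$ be the module over $C^\infty(U)^H$ generated by the $\Omega_j$ and by all $dA$ with $A\in\Omega^1(U)^H$. For invariant $f$ and $A$, it contains
$$df\wedge A=d(fA)-f\,dA.$$

Put $\gamma=\beta+\varepsilon$. It suffices to prove that $\gamma\in\mathcal D(M)$. Indeed, $\gamma$ is then a finite sum of terms $fF_L$, with $f$ invariant and $L$ equivariant with invariant connection. The first isomorphism in (2.1) is equivariant for such data, so Theorem A gives (a).

Membership in $\mathcal D(M)$ can be checked near each orbit. To patch local expressions, use an invariant partition of unity, and multiply each local form $A$ by an invariant cutoff equal to $1$ near the relevant support.

By the slice theorem, we may thus take $U=\bar H\times_SV$, an arbitrarily small neighbourhood of the orbit of $x$, where $V$ is an $S$-submodule of $T_xM$. Invariant forms on $U$ correspond to left-$\bar H$-invariant, $S$-basic forms on $\bar H\times V$. Let $v_i$ be linear coordinates on $V^S$. Lemma 3 leaves four cases.

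### Case 1: the orbit is finite

It is enough to work $S$-equivariantly on a small invariant ball about $x$. Apply Lemma 2 to the symmetric subalgebra $\mathfrak k=\mathfrak g^S$ and the point $g_0=p(x)$. The map $\Phi$ is $S$-equivariant, and $S$ acts trivially on $\mathfrak k$. So on the ball,
$$p^*\eta=\sum du_j\wedge dA_j$$
with $u_j$ invariant. By averaging, we may take the $A_j$ invariant too.

Lift the $q_j$ to invariant real functions $\tilde q_j$ on the ball. By (3.1), the invariant form
$$\gamma+\sum\tilde q_j\Omega_j-\sum u_j\,dA_j$$
is closed. It therefore has an invariant primitive, and $\gamma\in\mathcal D(U)$.

In the remaining cases the orbit is infinite, and we show that $\mathcal D(U)$ contains every invariant 2-form.

### Case 2: $S=1$

Over the invariant functions, the invariant 2-forms are generated by forms $dv_i\wedge A$ with $A$ invariant, and by left-invariant 2-forms on $\bar H$. The latter vanish if $\mathfrak h=\mathbb R$. They are differentials of left-invariant 1-forms if $\mathfrak h=\mathfrak{su}(2)$.

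### Case 3: $S$ is finite and nontrivial

By Lemma 3(3), a nontrivial element of $S$ fixes no nonzero vector of $\mathfrak h$. Every automorphism of $\mathfrak{su}(2)$ fixes a line. So $\mathfrak h=\mathbb R$, and $S=\mathbb Z/2$ acts on it by $-1$.

The Maurer–Cartan form $\xi$ of $\bar H$ is then closed and odd under $S$. Let $y_a$ be the odd linear coordinates on $V$. Over the invariant functions, the invariant 2-forms are generated by
$$dv_i\wedge A,\qquad dy_a\wedge dy_c=d(y_a\,dy_c),\qquad dy_a\wedge\xi=d(y_a\xi),$$
with $A$ invariant. All of these lie in $\mathcal D(U)$.

### Case 4: $S=U(1)$ and $\mathfrak h=\mathfrak{su}(2)$

We complexify $\mathcal D(U)$. Consider left-invariant horizontal forms on $\bar H\times V$, graded by their $S$-weight $w$. Those of weight zero are the invariant forms on $U$.

The $\mathfrak s$-component of the Maurer–Cartan form of $\bar H$ is a connection. Its covariant derivative $D$ equals $d$ in weight zero, and satisfies $D^2=w\,\kappa\wedge$ in weight $w$, where $\kappa$ is the curvature.

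By Lemma 3(1), $V=V^S\oplus\mathbb C^k$, with complex coordinates $z_a$ of weight one. Likewise, the remaining part of the Maurer–Cartan form is a complex 1-form $\xi$ of weight one. The structure equations of $\mathfrak{su}(2)$ say that $D\xi=0$, and that $\kappa$ is a nonzero constant multiple of $\xi\wedge\bar\xi$.

We first show that $\kappa\in\mathcal D(U)$. Let $X,Y$ be a basis of the orthogonal complement of $\mathfrak s$ in $\mathfrak h$. Then $[X,Y]\in\mathfrak s\subset\mathfrak t'$, so
$$\Omega(X\cdot x,Y\cdot x)=\operatorname{Ad}_g^{-1}[X,Y]\neq0.$$
Hence some $\Omega_j$ restricts on the orbit to $c\kappa$ with $c\ne0$. The closed invariant form $\Omega_j-c\kappa$ has an invariant primitive on $U$, because $U$ retracts equivariantly onto the orbit. So $\kappa\in\mathcal D(U)$.

Now let $\zeta$ range over $\xi,Dz_1,\dots,Dz_k$. These forms, their conjugates and the $dv_i$ form a horizontal coframe. Every invariant 2-form is therefore a sum of terms
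$$dv_i\wedge A,\qquad f\,\xi\wedge\bar\xi,\qquad f\,Dz_a\wedge\bar\zeta,\qquad \varphi\,Dz_a\wedge\zeta$$
and their conjugates. Here $A$ and $f$ are invariant, and $\varphi$ is a function of weight $-2$. The first two types lie in $\mathcal D(U)$.

For the third type, write
$$Dz_a\wedge\bar\zeta=d(z_a\bar\zeta)-z_aD\bar\zeta .$$
The last term is an invariant function times $\kappa$, so this type lies in $\mathcal D(U)$.

For the fourth type we use a theorem of Malgrange (see [P]). It states that smooth equivariant maps between representations of a compact Lie group are generated, over the smooth invariant functions, by the polynomial equivariant maps. So we may assume $\varphi=\bar z_c\bar z_e$. Then
$$\bar z_c\bar z_e\,Dz_a\wedge\zeta=d(z_a\bar z_c)\wedge(\bar z_e\zeta)-z_a\bar z_e\,D\bar z_c\wedge\zeta .$$
The first term has the form $df\wedge A$ with $f$ and $A$ invariant. The second is the conjugate of a term of the third type. This completes the proof of Theorem C. ∎

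### Proof of Corollary D

Suppose that $H$ is nontrivial and connected and satisfies (c). By Lemma 3 it has rank one, and its maximal torus acts on the corresponding space $\mathfrak p$ by complex scalars. A suitably scaled generator is the required $X$.

Conversely, suppose that $H$ has rank one and that $X$ exists. Let $1\ne s\in S=\bar H\cap\bar T'$. After conjugating $X$ within $H$, we have $s\in\exp\mathbb RX$. The eigenvalue condition gives $\mathfrak g^s=\mathfrak g^X$. This algebra contains $\mathfrak t'$, so $X\in\mathfrak t'$.

Thus the abelian group $S$ contains a maximal torus of the connected group $\bar H$, and so equals it. Then $\mathfrak g^S=\mathfrak g^X$ is the fixed algebra of the involution $\exp(\pi\operatorname{ad}X)$, which proves (c).

The groups $G_2$, $F_4$ and $E_8$ have trivial centre and no Hermitian symmetric quotient [He, Chapter X]. By Lemma 3(1), condition (c) therefore forces $|H\cap T'|\le2$ for every $T'$. So every element of $H$ has order at most two, and $H$ is abelian. Any two commuting elements of a simply connected compact group lie in a common maximal torus, so $|H|\le2$. The converse is immediate from (c). ∎
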